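\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spin}{\mathit{Spin}}

\title[The cycle map modulo torsion]{Semisimple groups and the cycle map modulo torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all connected semisimple complex groups $G$ such that every integral cohomology class of $BG$ is algebraic modulo torsion. They are the direct products of groups $Sp_{2n}$, $SO_{2n+1}$ and $SL_n/\mu_m$, where each prime factor of $m$ divides $n$ exactly once. Every other semisimple group gives counterexamples to the integral Hodge and Tate conjectures modulo torsion in infinitely many codimensions.
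\end{abstract}
\maketitle

\section{Introduction}\label{section:1}

Let $G$ be a connected semisimple complex algebraic group with maximal torus $T$ and Weyl group $W$. Totaro's Chow ring \cite{totaro-1997, totaro-1999} of the classifying space $BG$ comes with homomorphisms
\[
CH^*BG \xrightarrow{\ cl\ } H^*(BG;\Z)/\mathrm{torsion} \hookrightarrow H^*(BT;\Z)^W=(CH^*BT)^W.
\]
Both are rational isomorphisms. The torsion counterexamples to the integral Hodge and Tate conjectures in \cite{atiyah-hirzebruch, ct-szamuely} come from finite groups. To obtain counterexamples modulo torsion in the same way, one looks for groups $G$ for which $cl$ is not onto.

Such groups have been found one family at a time. Pirutka and Yagita \cite{pirutka-yagita} used $G_2$, $F_4$ and $E_8$, and Kameko \cite{kameko-2015} used $(SL_p\times SL_p)/\mu_p$. Antieau \cite{antieau} found $SL_8/\mu_2$ and $SL_9/\mu_3$. His conjecture on $SL_{p^2}/\mu_p$ for odd $p$ was proved by Kameko \cite{kameko-2016} and by Tripathy \cite{tripathy}. These classes have codimension $2$, where the problem is closely related to cohomological invariants of degree three \cite{merkurjev}. In higher codimension, there are the results of Field \cite{field} on $SO_{2n}$ and of Karpenko \cite{karpenko} and Baek \cite{baek} on spin groups.

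In the other direction, the composite above is onto at a prime $p$ if $H^*(G;\Z)$ has no $p$-torsion \cite{totaro-2005}. Yagita \cite{yagita} proved the converse for simply connected groups. The converse fails in general, since Vistoli \cite{vistoli} proved surjectivity for $PGL_p$.

In this paper we decide the question for all semisimple groups and all primes. We say that $G$ is \emph{standard at $p$} if its quotient by the prime-to-$p$ part of its center is a direct product of simple groups, each of which is one of the following:
\begin{itemize}
\item[(a)] a group whose integral cohomology has no $p$-torsion;
\item[(b)] $PGL_n$, where $p$ divides $n$ exactly once;
\item[(c)] $SO_{2n+1}$, if $p=2$.
\end{itemize}
Recall that (a) means that $\pi_1$ has order prime to $p$ and that the type is $A$ or $C$ if $p=2$, is not $F_4$, $E_6$, $E_7$, $E_8$ if $p=3$, and is not $E_8$ if $p=5$.

\begin{theorem}\label{theorem:1.1}
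Let $G$ be a connected semisimple complex algebraic group and $p$ a prime number. After localization at $p$, the following are equivalent.
\begin{itemize}
\item[(1)] The cycle map $CH^dBG\to H^{2d}(BG;\Z)/\mathrm{torsion}$ is surjective for all $d$.
\item[(2)] It is surjective for all but finitely many $d$.
\item[(3)] The restriction $CH^*BG\to (CH^*BT)^W$ is surjective.
\item[(4)] The group $G$ is standard at $p$.
\end{itemize}
\end{theorem}

Taking all primes together, we obtain the integral statement.

\begin{corollary}\label{corollary:1.2}
Every class in $H^*(BG;\Z)$ is algebraic modulo torsion if and only if $G$ is a direct product of groups $Sp_{2n}$, $SO_{2n+1}$ and $SL_n/\mu_m$, where each prime factor of $m$ divides $n$ exactly once.
\end{corollary}

Our obstructions lie in complex cobordism, so they persist on projective approximations of $BG$.

\begin{corollary}\label{corollary:1.3}
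Suppose that $G$ is not standard at $p$. For infinitely many $d$, there is a $G$-torsor over a smooth projective complex variety $X$ with a characteristic class in $H^{2d}(X;\Z)$ which has a nonzero algebraic multiple but is not algebraic modulo torsion. In all but finitely many positive characteristics, a reduction of $X$ violates the integral Tate conjecture modulo torsion, with $\Z_p$-coefficients, over the algebraic closure of a finite field.
\end{corollary}

Codimension $2$ is not enough to prove Theorem~\ref{theorem:1.1}. For example, $H^4(BPGL_{p^2};\Zp)$ is generated by a Chern class of the adjoint representation. Our method is to expand Weyl invariants modulo $p$ around a point of the Lie algebra of $T$. This turns a question in high degree for $G$ into a question in low degree for an extension of $T$ by the stabilizer of the point. There, two obstructions suffice. The first is a derivative. The second is a congruence for Chern characters in degree $p+1$, in the spirit of \cite{antieau, kameko-2016, tripathy}. We do not compute the image of the cycle map for non-standard groups, and we do not treat reductive groups with a central torus.

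Section~\ref{section:2} contains the reduction to low degree. The two obstructions are given in Sections~\ref{section:3} and \ref{section:4}. In Section~\ref{section:5} we construct the cycles needed for $PGL_n$, and in Section~\ref{section:6} we prove the theorem and its corollaries.

\section{Centralizers}\label{section:2}

In this section, we pass from $G$ to centralizers of elementary abelian subgroups of $T$. From now on $p$ is fixed. Chow groups, cohomology, $K$-theory and cobordism are localized at $p$.

Let $K$ be a reductive group, possibly disconnected, with maximal torus $T$. Let $L$ be the character group of $T$ tensored with $\Zp$, let $L^\vee$ be its dual, and let $S=\bigoplus S^d$ be the symmetric algebra of $L$. Thus $S=CH^*BT=H^*(BT)$. We write $\cA(K)$ and $\cH(K)$ for the images of $CH^*BK$ and $H^*(BK)$ in $S$. The kernel of $H^*(BK)\to S$ is the torsion subgroup.

Let $B_m$ be the $m$-skeleton of a model of $BK$ of finite type. For $m>2d$, consider the image of
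\[
MU^{2d}(B_m)\to H^{2d}(B_m)=H^{2d}(BK)\to S^d.
\]
These images decrease with $m$. They all contain the polynomials of degree $d$ in Chern classes, which have finite index in $\cH^d(K)$. Hence they are constant for large $m$, and we call their common value $\cM^d(K)$. Algebraic classes lift to complex cobordism \cite{totaro-1997}, so
\[
\cA(K)\subset \cM(K)\subset \cH(K).
\]
We consider the following property of $G$, which follows from (2) of Theorem~\ref{theorem:1.1}:
\begin{equation}\tag{P}
\cH^d(G)\subset \cM^d(G)+pS \quad\text{for all sufficiently large } d.
\end{equation}
An isogeny of degree prime to $p$ induces a $p$-local stable equivalence of classifying spaces, so it does not affect (P).

Let $N$ be the normalizer of $T$ in $G$. For a subgroup $\Gamma\subset W$, let $N_\Gamma$ be its inverse image in $N$. For Chow groups, the next lemma is a form of Totaro's analogue of the Becker--Gottlieb theorem \cite[Theorem 2.1]{vezzosi}.

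\begin{lemma}\label{lemma:2.1}
The operator $\sum_{w\in W/\Gamma}w$ maps $\cH(N_\Gamma)$ into $\cH(G)$ and $\cA(N_\Gamma)$ into $\cA(G)$.
\end{lemma}

\begin{proof}
By the transfer for finite coverings, we may assume that $\Gamma=W$. The space $G/N$ has Euler characteristic $1$, and $H^*(BG)\to H^*(BN)$ is a rational isomorphism. So the Becker--Gottlieb transfer \cite{becker-gottlieb} of a class on $BN$ has the same image in $S$ as the class itself.

Let $z\in CH^*BN=CH_G^*(G/N)$. Choose a smooth projective equivariant compactification $Y$ of $G/N$ whose boundary $D$ has simple normal crossings, and extend $z$ to $z'\in CH_G^*Y$. Let $c$ be the top Chern class of $T_Y(-\log D)$. On each component of $D$ this bundle has a trivial equivariant line subbundle, so $c$ restricts to zero there. The base point is the only $T$-fixed point of $G/N$. By the localization formula \cite{edidin-graham}, the push-forward of $z'c$ to $CH^*BG$ has the same image in $S$ as $z$.
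\end{proof}

Put $k=\overline{\F}_p$ and regard $S\otimes k$ as the ring of polynomial functions on $L^\vee\otimes k$. A bar over $\cM$ or $\cH$ denotes the $k$-span of its image in this ring. An element of $S$ maps into $\overline{\cM}(K)$ if and only if it lies in $\cM(K)+pS$. We fix a primitive $p$-th root of unity $\zeta$ and use it to identify the $p$-torsion of $T$ with $L^\vee/p$.

The next two statements adapt Duflot's use of central subgroups \cite{duflot} and Quillen's localization at an elementary abelian subgroup \cite{quillen}.

\begin{lemma}\label{lemma:2.2}
Let $U\subset T$ be an elementary abelian $p$-subgroup which is central in $K$. Then $\overline{\cM}(K)$ is stable under the translations $u(t)\mapsto u(t+x)$ for $x\in U\otimes k$.
\end{lemma}

\begin{proof}
Let $\eta\in U$ and $u\in\cM^d(K)$. Pull back a cobordism lift of $u$ along the map $B_m\times B\Z/p\to BK$ given by $\eta$, where $m$ is large. Here a lift exists on all of $BK$, because the finite index argument above shows that the system $\{MU^{2d}(B_m)\}$ satisfies the Mittag-Leffler condition. By Landweber's K\"unneth theorem \cite{landweber},
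\[
MU^*(B_m\times B\Z/p)=MU^*(B_m)[[y]]/([p](y)).
\]
Restricting to $T\times\Z/p$, we find $u(t+y\eta)\equiv\sum_j u_j(t)y^j \bmod p$ with all $u_j\in\cM(K)$. We may now substitute any element of $k$ for $y$.
\end{proof}

We call a subgroup $\Gamma\subset W$ \emph{admissible} if it is the pointwise stabilizer of a nontrivial elementary abelian $p$-subgroup $U\subset T$.

\begin{proposition}\label{proposition:2.3}
Suppose that $G$ satisfies \textup{(P)}. Let $U$ and $\Gamma$ be as above, and let $K$ be the centralizer of $U$ in $G$. Then
\[
\cH(N_\Gamma)\subset\cM(K)+pS\subset\cM(N_\Gamma)+pS.
\]
In particular, if $K$ is connected and semisimple, then it satisfies \textup{(P)}.
\end{proposition}

\begin{proof}
Choose a nonzero $x\in U\otimes k$ whose stabilizer in $W$ is $\Gamma$. For each $x'\ne x$ in $Wx\cup\{0\}$, choose a character $\lambda$ with $\lambda(x')\neq\lambda(x)$. The polynomial $\prod_{g\in\Gamma}(g\lambda-\lambda(x'))$ vanishes at $x'$ but not at $x$. It is a $k$-linear combination of Chern classes of the representation of $N_\Gamma$ induced from $\lambda$. Multiplying these polynomials and rescaling, we get $f\in\overline{\cH}(N_\Gamma)$ with $f(x)=1$ and $f(x')=0$ for all such $x'$.

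Let $u\in\cH^d(N_\Gamma)$, let $q>d$ be a large power of $p$, and put
\[
F=\sum_{w\in W/\Gamma}w(f^qu).
\]
By Lemma~\ref{lemma:2.1}, $F\in\overline{\cH}(G)$. It has no terms of degree less than $q$, so (P) gives $F\in\overline{\cM}(G)\subset\overline{\cM}(K)$. By Lemma~\ref{lemma:2.2}, $F(t+x)$ lies in the graded subspace $\overline{\cM}(K)$. It agrees with $u(t+x)$ in degrees less than $q$, so its component of degree $d$ is $u$. The remaining assertions follow from $N_\Gamma\subset K$.
\end{proof}

We write $du_\eta(\gamma)$ for the derivative of $u\in S$ at $\eta\in L^\vee$ in the direction $\gamma\in L^\vee$.

\begin{corollary}\label{corollary:2.4}
Suppose that $G$ satisfies \textup{(P)} and that $\Gamma$ is admissible. If $\eta$ is fixed by $\Gamma$ modulo $p$ and $\sum_{g\in\Gamma}g\gamma=0$, then
\[
du_\eta(\gamma)\equiv0 \mod p \qquad\text{for all } u\in\cH(N_\Gamma).
\]
\end{corollary}

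\begin{proof}
The element of $T$ given by $\eta$ is central in $N_\Gamma$. By Proposition~\ref{proposition:2.3} and Lemma~\ref{lemma:2.2}, the linear part $du_\eta$ of $u(t+\eta)$ lies in $\overline{\cM}(N_\Gamma)$. So it is congruent to an element of $L^\Gamma$, and such an element vanishes on $\gamma$.
\end{proof}

\section{Derivatives}\label{section:3}

In this section, we find classes which violate Corollary~\ref{corollary:2.4}. In studying (P), we may assume that
\[
G=(G_1\times\cdots\times G_s)/C,
\]
where the $G_i$ are simple and simply connected and $C$ is a central $p$-subgroup. Let $Z_i$ be the $p$-part of the center of $G_i$, let $C_i=C\cap Z_i$, and let $\chi_i:C\to Z_i$ be the projection. When a factor, or a set $J$ of factors, has been singled out, $W'$ denotes the Weyl group of the remaining factors.

\begin{lemma}\label{lemma:3.1}
Let $p$ be odd and let a finite group $\Gamma$ act on a torus $T$. Then $\cH^d(T\rtimes\Gamma)=(S^d)^\Gamma$ for $d=2$. The same holds for $d=p+1$ if $S^2$ is a projective $\Zp[\Gamma]$-module.
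\end{lemma}

\begin{proof}
Consider the spectral sequence $H^a(\Gamma;S^b)\Rightarrow H^{a+2b}(B(T\rtimes\Gamma))$. The $r$-th power map of $T$ acts on the row of $S^b$ by $r^b$. Taking for $r$ a primitive root modulo $p$, we see that a differential from $(S^d)^\Gamma$ to this row vanishes unless $b\equiv d \bmod (p-1)$. No differential reaches the row $b=0$, as the extension is split. This leaves only $d=p+1$, $b=2$, where the target is zero by assumption.
\end{proof}

\begin{proposition}\label{proposition:3.2}
Let $\dot w\in N$ come from the factors in $J$ and have image $w\in W$ of order $p$. If $p$ is odd, assume that $\dot w^p=1$. Suppose that $\Gamma=\langle w\rangle\times W'$ is admissible and that $\pi_0(T^w)/\langle\dot w^p\rangle$ is not cyclic. Then $G$ does not satisfy \textup{(P)}.
\end{proposition}

\begin{proof}
Let $I=\Zp[w]/(1+w+\cdots+w^{p-1})$. By the classification of lattices over a group of order $p$, we have $L=I^a\oplus L'$, where $L'$ is a sum of trivial and free modules. The character group of $\pi_0(T^w)$ is the torsion subgroup of $L/(w-1)L$, which is $(I/(w-1)I)^a=\F_p^a$. Hence $a\geq2$. If $p=2$, we may arrange that the first two copies of $I$ are generated by characters $\lambda_1,\lambda_2$ which are trivial on $\dot w^2$.

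Since $I$ is isomorphic to its dual, the tensor product of the first two copies contains an invariant $u\in S^2$ which is a perfect pairing between their duals. For $p=2$ we take $u=\lambda_1\lambda_2$.

We claim that $u\in\cH(N_\Gamma)$. The elements of $I^a$ vanish on the maximal tori of the factors outside $J$, so we may divide by these factors to prove the claim. For odd $p$, it then follows from Lemma~\ref{lemma:3.1}. For $p=2$, each $\lambda_j$ extends to a homomorphism to $O_2$ sending $\dot w$ to a reflection. The sum of these two orthogonal representations is oriented, and its Euler class restricts to $\pm u$.

Choose $\eta$ in the first copy of $I^\vee$ which is nonzero and $w$-fixed modulo $p$. Choose $\gamma$ in the second copy with $du_\eta(\gamma)=1$. Both are killed by $1+w+\cdots+w^{p-1}$. So they lie in the rational span of the coroots of the factors in $J$, and $W'$ fixes them. Now Corollary~\ref{corollary:2.4} shows that (P) fails.
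\end{proof}

Let $J$ be a set of factors $G_j=SL_{n_j}$ with $p\mid n_j$. We regard $D_J=C\cap\prod_{j\in J}\mu_p$ as a subspace of the ring $\F_p^J$. We call $J$ \emph{connected} if no coordinate vanishes identically on $D_J$ and the only $b\in\F_p^J$ with $bD_J\subset D_J$ are the constants.

\begin{proposition}\label{proposition:3.3}
Let $J$ be connected. If $J=\{j\}$, assume that $n_j\geq3p$. Suppose that $\dim D_J\geq2$, or that the homomorphism
\[
\rho:C\to\mu_p^J,\qquad \rho(c)=(\chi_j(c)^{n_j/p})_{j\in J}
\]
is not surjective. Then $G$ does not satisfy \textup{(P)}.
\end{proposition}

\begin{proof}
In $SL_p$, choose a diagonal matrix $\theta$ and a monomial matrix $\dot w$ with $\dot w\theta\dot w^{-1}=\zeta\theta$ and $\theta^p=\dot w^p=(-1)^{p-1}$. Divide the coordinates of $SL_{n_j}$ into blocks of size $p$, and let $\theta_j$ and $\dot w_j$ act as $\theta$ and $\dot w$ on every block. From now on $\dot w$ denotes $(\dot w_j)_{j\in J}$.

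Let $U\subset T$ be generated by the matrices which are $\zeta$ on one block and $1$ elsewhere, together with the elements $\theta^d=(\theta_j^{d_j})$ for $d\in D_J$, where $0\le d_j<p$. It is elementary abelian and is fixed by $\langle w\rangle\times W'$.

Suppose that a tuple of permutations $(\pi_j)_{j\in J}$ fixes $U$. If $|J|\geq2$, then connectedness gives $C_j=1$ for $j\in J$. Otherwise there are at least three blocks. In both cases, the generators of the first kind show that each $\pi_j$ preserves every block. Since $\pi_j$ multiplies some $\theta_j^{d_j}$ with $d_j\ne0$ by a scalar, it is a power $w_j^{b_j}$. The condition that all $\theta^d$ be fixed in $G$ is then $bD_J\subset D_J$, so $b$ is constant. Thus $\langle w\rangle\times W'$ is admissible.

Let $\tilde T$ be the maximal torus of $\prod G_i$. Sending $t\in T^w$ to $w(\tilde t)\tilde t^{-1}$, where $\tilde t\in\tilde T$ lifts $t$, defines a homomorphism $T^w\to D_J$. It sends $\theta^d$ to $d$ and has kernel $\tilde T^w/C$. An element of $\tilde T^w$ is scalar on each block, and the product of these scalars in each factor identifies $\pi_0(\tilde T^w)$ with $\mu_p^J$. We obtain an exact sequence of elementary abelian groups
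\[
0\to\operatorname{Coker}\rho\to\pi_0(T^w)\to D_J\to0.
\]
The element $\dot w^p$ maps to zero in $D_J$. It is trivial in $G$ if $\dim D_J=1$, since for $p=2$ it then generates $D_J$. Hence Proposition~\ref{proposition:3.2} applies.
\end{proof}

We also need admissible subgroups of larger rank.

\begin{lemma}\label{lemma:3.4}
Suppose that $G_i=SL_n$ and $C_i\neq1$. Let $V=(\Z/p)^r$, where $r\geq2$ and $p^r\mid n$, and assume that $n\neq2^{r+1}$ if $p=2$. Divide the coordinates into blocks indexed by $V$, and let $V$ act on every block by translation. Then $V\times W'$ is admissible.
\end{lemma}

\begin{proof}
Let $U$ be generated by the matrices which are $\zeta$ on one block and $1$ elsewhere, and by the characters of $V$, repeated on every block. These matrices have determinant $1$, and $V$ multiplies them by elements of $\mu_p\subset C$. Conversely, suppose that a permutation multiplies each of them by a scalar. Then it preserves every block, since two blocks with $\zeta=-1$ are excluded. Its effect on the characters shows that it is a translation.
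\end{proof}

\begin{proposition}\label{proposition:3.5}
Let $p=2$. Then $G$ does not satisfy \textup{(P)} in either of the following cases.
\begin{itemize}
\item[(1)] Some $G_i$ is $\Spin_{2n}$ with $n\geq3$, and $C_i$ contains the kernel $\mu$ of $\Spin_{2n}\to SO_{2n}$.
\item[(2)] Some $G_i$ is $SL_n$ with $4\mid n$, and $C_i\neq1$.
\end{itemize}
\end{proposition}

\begin{proof}
First, we prove (1). Let $x_1,\dots,x_n$ be the usual characters for $SO_{2n}$, with dual basis $e_1,\dots,e_n$. Let $U$ be the image in $G$ of the $2$-torsion of the maximal torus of $SO_{2n}$. Since $n\geq3$, its pointwise stabilizer $\Gamma$ is the product of $W'$ and the group of even sign changes. This group fixes each $e_j$ modulo $2$ and has no nonzero invariants in $L^\vee$. So every $\gamma$ is allowed in Corollary~\ref{corollary:2.4}.

If $\chi_i(C)=\mu$, then $SO_{2n}$ is a direct factor of $G$. Its Euler class $u=x_1\cdots x_n$ has $du_\eta(e_1)=1$ for $\eta=e_2+\cdots+e_n$.

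Otherwise there is $\gamma\in L^\vee$ with $x_1(\gamma)=1/2$. The group $N_\Gamma$ maps to $S(O_2^n)/\{\pm1\}$. The tensor product of the first two planes is an oriented orthogonal representation of the latter group, so its Euler class gives
\[
u=(x_1-x_2)(x_1+x_2)\in\cH(N_\Gamma).
\]
We have $du_{e_1}(\gamma)=1$. This proves (1).

Next, we prove (2). The case $n=4$ is (1) for $\Spin_6$, so let $n\geq8$. If $\chi_i$ is not surjective, we apply Proposition~\ref{proposition:3.3} with $J=\{i\}$. Suppose that $\chi_i$ is surjective. Take $\Gamma=V\times W'$ as in Lemma~\ref{lemma:3.4}, with $|V|$ the largest power of $2$ dividing $n$. Let $x_g$, $g\in V$, be the coordinates of the first block.

Let $V_0=\langle\sigma,\tau\rangle\subset V$ have order $4$. Under $PSO_6=PGL_4$, the Euler class just constructed becomes, up to sign,
\[
u_0=(x_0-x_{\sigma+\tau})(x_\sigma-x_\tau).
\]
Pulling it back to $N_{V_0\times W'}$ and applying the transfer, we get $u=\sum_{g\in V/V_0}gu_0\in\cH(N_\Gamma)$. Choose a character $\psi:V\to\{\pm1\}$ with $\psi(\sigma)=1$ and $\psi(\tau)=-1$. Let $\eta$ have entries $\psi(g)/2$ on every block. It lies in $L^\vee$ because $-1\in C_i$, and $\Gamma$ fixes it up to sign. We compute
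\[
du_\eta=\sum_{g\in V}\psi(g)x_g.
\]
Since $\chi_i$ is surjective, some $\gamma\in L^\vee$ maps to the cocharacter of $PGL_n$ with entry $1$ at the place $0$ of every block and entry $0$ elsewhere. Then $\sum_{g\in\Gamma}g\gamma=0$ and $du_\eta(\gamma)=1$.
\end{proof}

\section{Characters}\label{section:4}

In this section, $p$ is odd. We prove the analogue of Proposition~\ref{proposition:3.5}~(2), using a class of degree $p+1$.

Let $V=(\Z/p)^2$ have basis $\sigma,\tau$, and identify $\Lambda^2V$ with $\F_p$ by $\sigma\wedge\tau=1$. The group $V$ acts by translation on $R=\Zp[x_g : g\in V]$. We put
\[
\Tr=\sum_{g\in V}g,\qquad \nabla=\sum_{g\in V}\frac{\partial}{\partial x_g},\qquad e=\sum_{g\in V}x_g,\qquad a_g=x_g-x_0.
\]
For a linear form $\lambda=\sum\lambda_gx_g$, we define
\[
|\lambda|=\sum\lambda_g,\qquad [\lambda]=\sum\lambda_g\,g\in V,\qquad \delta(\lambda)=\frac1p\Bigl(\lambda^p-\sum\lambda_gx_g^p\Bigr)\in R.
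\]
If $|\lambda|\equiv0 \bmod p$, then for every linear form $\mu$ we have
\begin{equation}\label{equation:1}
\nabla(\mu\,\delta(\lambda))\equiv|\mu|\,\delta(\lambda)-\sum_{g,h}\mu_g\lambda_h\,x_gx_h^{p-1} \mod p.
\end{equation}
Our class is
\[
\kappa=\frac1p\Tr(a_{-\tau}a_\sigma^p-a_{-\sigma}a_\tau^p)=\Tr\bigl(a_{-\tau}\delta(a_\sigma)-a_{-\sigma}\delta(a_\tau)\bigr).
\]
The two expressions agree because $\Tr(a_{-\tau}(x_\sigma^p-x_0^p))$ is symmetric in $\sigma$ and $\tau$. The second shows that $\kappa$ is integral, and the first shows that $\nabla\kappa=0$. Thus $\kappa$ is a $V$-invariant polynomial in the characters of the maximal torus $T_0$ of $PGL_{p^2}$.

The second symmetric power of the character lattice of $T_0$ is the kernel of $\nabla:R^2\to R^1$. This is a surjection of free $\Zp[V]$-modules, so its kernel is projective. By Lemma~\ref{lemma:3.1},
\begin{equation}\label{equation:2}
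\kappa\in\cH(T_0\rtimes V).
\end{equation}

\begin{lemma}\label{lemma:4.1}
There is a linear form $\phi$ on the $V$-invariants of degree $p+1$ in $R/p$ with the following properties.
\begin{itemize}
\item[(1)] $\phi(\kappa)=2$.
\item[(2)] If $|\lambda|\equiv0 \bmod p$, then $\phi$ vanishes on the sum of $\lambda'\delta(\lambda')$ over all $\lambda'$ in the $V$-orbit of $\lambda$.
\item[(3)] $\phi$ vanishes on the invariants which are divisible by $e$ and killed by $\nabla$.
\end{itemize}
\end{lemma}

\begin{proof}
For a monomial $m=x_{g_1}\cdots x_{g_p}$, put $s(m)=g_1+\cdots+g_p$. This is unchanged by translation. If $m$ has a nontrivial stabilizer, then the $g_i$ form an affine line and $s(m)=0$. Hence, working orbit by orbit, we can choose a linear form $\omega$ on the degree $p$ part of $R/p$ such that
\[
\omega(gm)=\omega(m)+g\wedge s(m),\qquad \omega(x_gx_h^{p-1})=h\wedge g,
\]
and $\omega(m)=0$ whenever $s(m)=0$. The elements of a subgroup of order $p$ add up to zero. So $\omega$ vanishes on every polynomial which is invariant under such a subgroup.

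For a monomial $m=x_{g_0}\cdots x_{g_p}$ we have $\sum_is(m/x_{g_i})=0$, so $\omega\circ\nabla$ is invariant under translation. Since $V$ acts freely on the monomials of degree $p+1$, we may define $\phi$ by
\[
\phi(\Tr F)=\omega(\nabla F).
\]
By \eqref{equation:1}, if $|\lambda|\equiv0 \bmod p$, then
\begin{equation}\label{equation:3}
\phi\bigl(\Tr(\mu\,\delta(\lambda))\bigr)=|\mu|\,\omega(\delta(\lambda))-[\lambda]\wedge[\mu].
\end{equation}
This gives $\phi(\kappa)=\sigma\wedge\tau-\tau\wedge\sigma=2$.

For (2), let $V_\lambda$ be the stabilizer of $\lambda$ and write $\lambda=\sum_{g\in V_\lambda}g\mu$. The orbit sum is $\Tr(\mu\,\delta(\lambda))$. If $V_\lambda=0$, then $\mu=\lambda$ and both terms of \eqref{equation:3} vanish. If $V_\lambda\neq0$, then $\omega(\delta(\lambda))=0$ and $[\lambda]=0$.

For (3), write the invariant as $ef$. Since $\nabla e=0$ in $R/p$, the polynomial $f$ is invariant and $\nabla f=0$. Then $\phi(ef)=\phi(\Tr(x_0f))=\omega(f)=0$.
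\end{proof}

\begin{proposition}\label{proposition:4.2}
Let $p$ be odd. If some $G_i$ is $SL_n$ with $p^2\mid n$ and $C_i\neq1$, then $G$ does not satisfy \textup{(P)}.
\end{proposition}

\begin{proof}
Let $\Gamma=V\times W'$ be as in Lemma~\ref{lemma:3.4}. Projection to the first block is a homomorphism $N_\Gamma\to T_0\rtimes V$, so $\kappa\in\cH(N_\Gamma)$ by \eqref{equation:2}. Suppose that (P) holds. By Proposition~\ref{proposition:2.3}, $\kappa\equiv u \bmod pS$ for some $u\in\cM^{p+1}(N_\Gamma)$.

A cobordism lift of $u$ gives a class in $K$-theory whose Chern character has leading term $u$. By the Atiyah--Segal theorem \cite{atiyah-segal}, on any given skeleton this class comes from a $\Zp$-linear combination of representations of $N_\Gamma$. Its weight multiplicities $n_\lambda$ are $\Gamma$-invariant and satisfy
\[
\sum n_\lambda\lambda^2=0,\qquad \sum n_\lambda\lambda^{p+1}=(p+1)!\,u.
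\]

We restrict these identities to the maximal torus of $SL_{p^2}$, embedded diagonally in $SL_n$. They become identities in $R/(e)$. Represent each weight by the integral linear form whose least coefficient is $0$. This choice is $V$-equivariant, and $|\lambda|\equiv0 \bmod p$ because $\mu_p\subset C$. Now $\sum n_\lambda\lambda^2\in R$ is an invariant multiple of $e$, hence a scalar multiple of $e^2$. After adding the weight $e$ with a suitable multiplicity, we have $\sum n_\lambda\lambda_g\lambda_h=0$ for all $g,h$. Therefore
\[
v=\frac1p\sum n_\lambda\lambda^{p+1}=\sum n_\lambda\,\lambda\,\delta(\lambda).
\]
By \eqref{equation:1}, $\nabla v\equiv0 \bmod p$, and by Lemma~\ref{lemma:4.1}~(2), $\phi(v)=0$. Since $(p+1)!/p\equiv-1 \bmod p$, the polynomial $v+\kappa$ is divisible by $e$ in $R/p$. Lemma~\ref{lemma:4.1}~(3) gives $\phi(\kappa)=0$, which contradicts Lemma~\ref{lemma:4.1}~(1).
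\end{proof}

\section{Chern classes}\label{section:5}

In this section, we extend Vistoli's surjectivity theorem for $PGL_p$ to $PGL_n$, where $p$ divides $n$ exactly once. Put $m=n-p$ and $g(X)=X^m+g_1X^{m-1}+\cdots+g_m$. Let $\partial$ be the derivation of $\Zp[g_1,\dots,g_m]$ given by translation of $X$, that is, $\partial g_j=(m-j+1)g_{j-1}$ with $g_0=1$. The proof of the following lemma uses the periodicity of symmetric powers, known for $\Z/p$ from the work of Almkvist and Fossum \cite{almkvist-fossum}.

\begin{lemma}\label{lemma:5.1}
The kernel of $\partial$ on $\F_p[g_1,\dots,g_m]$ is spanned by the $p$-th powers and the image of $\partial^{p-1}$.
\end{lemma}

\begin{proof}
We work with modules over the Hopf algebra $\F_p[\partial]/(\partial^p)$. Free modules are injective, and the tensor product of a free module with any module is free. Since $p\mid m$, the span of the variables is a sum of free modules of rank one, generated by $g_p,g_{2p},\dots,g_m$.

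Let $Q$ be one of them. For $0<d<p$, the modules $S^dQ$ and $\Lambda^dQ$ are summands of $Q^{\otimes d}$, hence free. For $d\geq p$, the Koszul complex
\[
0\to S^{d-p}Q\to S^{d-p+1}Q\otimes\Lambda^{p-1}Q\to\cdots\to S^{d-1}Q\otimes Q\to S^dQ\to0
\]
has $p-1$ free middle terms. The $(p-1)$-st syzygy of the trivial module is trivial. By induction, $S^dQ$ is free if $p\nmid d$, and is the sum of a free module and one trivial module if $p\mid d$.

So a tensor product of such symmetric powers is free, apart from one trivial summand when all the degrees are divisible by $p$. On a free module, the kernel of $\partial$ is the image of $\partial^{p-1}$. The remaining class is represented by a monomial in $g_p^p,g_{2p}^p,\dots,g_m^p$. Indeed, this monomial is not in the image of $\partial$, which lies in the ideal of the other variables.
\end{proof}

\begin{proposition}\label{proposition:5.2}
If $p$ divides $n$ exactly once, then $\cA(PGL_n)=S^W$.
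\end{proposition}

\begin{proof}
Write $\mathbb{C}^n=E\oplus F$, with weights $x_i$ ($i\in\Z/p$) and $y_1,\dots,y_m$. Let $\sigma$ permute the coordinates of $E$ cyclically, and put
\[
K=\bigl((\mathbb{G}_m^p\rtimes\langle\sigma\rangle)\times GL(F)\bigr)/\mathbb{G}_m\subset PGL_n.
\]
Its Weyl group $\Gamma=\langle\sigma\rangle\times\Sigma_m$ has index prime to $p$ in $W$. By Lemma~\ref{lemma:2.1}, it suffices to show that $\cA(K)=S^\Gamma$.

Let $I$ be the span of the $x_i-x_0$, and put $g(X)=\prod_j(X+x_0-y_j)$. The identity component of $K$ is the product of a torus and $GL(F)$, and its Chow ring is
\[
B=S^{\Sigma_m}=\operatorname{Sym}(I)[g_1,\dots,g_m].
\]
The element $\sigma^i$ sends $g(X)$ to $g(X+x_i-x_0)$. We filter $B$ by the degree in $I$, and we call the terms of lowest degree in $I$ the initial part. The ring $\cA(K)$ contains the following elements:
\begin{itemize}
\item[(i)] the traces $\sum_i\sigma^ib$ for $b\in B$, by transfer;
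\item[(ii)] $\nu=\prod_i(x_{i+1}-x_i)$, the top Chern class of an induced representation;
\item[(iii)] the Chern classes of $E\otimes F^\vee$, which modulo $(I)$ are the coefficients of $g(X)^p$;
\item[(iv)] for $h\in\Zp[g_1,\dots,g_m]$, the element $\sum_i\sigma^i(h)/\prod_{j\neq i}(x_j-x_i)$, which modulo $(I)$ is $\pm\partial^{p-1}h/(p-1)!$.
\end{itemize}
The last one is the push-forward from $\mathbb{P}(E)$ of the polynomial $h$ in the Chern classes of $\mathcal{O}(-1)\otimes F^\vee$.

Let $b\in B^\sigma=S^\Gamma$ be homogeneous. Its initial part lies in $\operatorname{Sym}^r(I)^\sigma[g_1,\dots,g_m]$ for some $r$. Let $P$ be the regular representation of $\langle\sigma\rangle$, mapping onto $I$ by the elements $x_{i+1}-x_i$. Then $\operatorname{Sym}^r(I)=\operatorname{Sym}^r(P)/\operatorname{Sym}^{r-1}(P)$, and $H^1$ vanishes on permutation lattices. So $\operatorname{Sym}^r(I)^\sigma$ is spanned by traces and, if $p\mid r$, by $\nu^{r/p}$.

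After subtracting a trace, either we have increased $r$, or the initial part is $\nu^{r/p}h$ with $h\in\Zp[g_1,\dots,g_m]$. In the latter case, reduce modulo $p$ and substitute $x_i-x_0=it$. Then $\nu$ becomes $t^p$, and $\sigma$ fixes $t$ and sends $g(X)$ to $g(X+t)$. The coefficient of $t^{r+1}$ in $\sigma b-b=0$ shows that $\partial h\equiv0 \bmod p$. By Lemma~\ref{lemma:5.1} and (i)--(iv), some element of $\cA(K)$ has initial part $\nu^{r/p}h$. Subtracting it increases $r$. Since $r$ is bounded by the degree of $b$, this proves that $b\in\cA(K)$.
\end{proof}

\section{Classification}\label{section:6}

In this section, we prove the results stated in Section~\ref{section:1}.

\begin{proof}[Proof of Theorem~\ref{theorem:1.1}]
Clearly (3) implies (1), and (1) implies (2).

First, we show that (4) implies (3). An isogeny of degree prime to $p$ does not change $S$, and cycles pull back along it. The Weyl invariants of a product are the tensor product of those of the factors. So it suffices to treat the groups (a), (b), (c). In case (a), the torsion index is prime to $p$ and annihilates $S^W/\cA(G)$ \cite[Theorem 1.3]{totaro-2005}. Case (b) is Proposition~\ref{proposition:5.2}. In case (c), the Chern classes of the standard representation generate $S^W$.

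Next, we show by induction on $\dim G$ that (P) implies (4). We use the notation of Section~\ref{section:3}. Call the factor $G_i$ standard if $\chi_i(C)=C_i$ and $G_i/C_i$ is standard at $p$. Then $G$ is standard at $p$ if and only if all its factors are standard. Assume that $G$ satisfies (P).

\smallskip
\emph{Step 1. The factors not of type $A$ are standard.} Suppose that such a factor $G_i$ is not standard. Then $(p,G_i)$ occurs in the following table.
\[
\begin{array}{c|ccccccc}
p=2:\ G_i & Sp_{2n} & \Spin_n\ (n\geq7) & G_2 & F_4 & E_6 & E_7 & E_8\\ \hline
G^\flat & Sp_{2n-2} & SL_2\times\Spin_{n-4} & SL_2 & Sp_6 & SL_6 & \Spin_{12} & E_7
\end{array}
\]
\[
\begin{array}{c|cccc}
p=3:\ G_i & F_4 & E_6 & E_7 & E_8\\ \hline
G^\flat & SL_3 & SL_3\times SL_3 & SL_6 & E_6
\end{array}
\qquad
\begin{array}{c|c}
p=5:\ G_i & E_8\\ \hline
G^\flat & SL_5
\end{array}
\]
By \cite{borel-siebenthal}, $G_i$ contains a subgroup $SL_p$ whose center is generated by a noncentral element $z$ of $G_i$ with the following centralizer. It is $SL_2\times G^\flat$ for $Sp_{2n}$. In all other cases it is $(SL_p\times G^\flat)/\mu_p$, with $\mu_p$ embedded in both factors.

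Let $K$ be the centralizer of $z$ in $G$. Its identity component $K^0$ is semisimple, and we claim that its factor $SL_p$ is not standard. On the one hand, this factor embeds in $G$. On the other hand, the fundamental group of $K^0$ projects nontrivially to its center. For $Sp_{2n}$, this is because $\chi_i\neq1$ when $G_i$ is not standard. By Proposition~\ref{proposition:2.3} and induction, $K$ cannot be connected. Hence $z$ is conjugate in $G_i$ to $cz$ for some $c\neq1$ in $C_i$.

Let $p=2$. Since $C_i\neq1$ and $G_i$ is not standard, $G_i$ is not $\Spin_{2n+1}$, and in particular not $Sp_4$. Proposition~\ref{proposition:3.5}~(1) excludes $\Spin_{2n}$ with $\mu\subset C_i$, and by triality it excludes $\Spin_8$. There remain $Sp_{2n}$ with $n\geq3$, $\Spin_{2n}$ with $n\geq5$, and $E_7$. In these cases $c$ acts as $-1$ on the representation of dimension $2n$, $2n$ or $56$. The trace of $z$ there is $2n-4$, $2n-8$ or $8$. It is nonzero, so $z$ is not conjugate to $cz$, a contradiction.

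Let $p$ be odd. Then $p=3$, $G_i=E_6$ and $C_i=\mu_3$. Let $J$ consist of the three factors $SL_3$ of $K^0$ which come from $E_6$. The subspace $D_J\subset\F_3^3$ is a plane containing no coordinate axis, so $J$ is connected. Take $U$ and $w$ as in the proof of Proposition~\ref{proposition:3.3}, applied to $K^0$.

An element of $W$ which fixes $U$ fixes $z$, so it normalizes $K^0$. It preserves each of the three factors, since each is the only one of them centralized by a suitable $\theta^d$. It fixes their centers, so it acts on them by inner automorphisms. Thus it lies in the Weyl group of $K^0$. Therefore $\langle w\rangle\times W'$ is admissible for $G$ itself, and Proposition~\ref{proposition:3.2} contradicts (P).

\smallskip
\emph{Step 2. The factors $G_i=SL_{n_i}$ are standard.} If $C_i\neq1$, then $p$ divides $n_i$ exactly once by Propositions~\ref{proposition:3.5}~(2) and \ref{proposition:4.2}. So $C_i=Z_i$ and $G_i$ is standard. Together with Step 1, this gives $C=C'\times\prod_iC_i$, where $C'$ lies in the product of the factors of type $A$ with $C_i=1$. We must show that $C'=1$.

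Suppose that $C'$ has exponent $p^v>1$, and choose $i$ such that $\chi_i$ has order $p^v$ on $C'$. Let $D$ be the $p$-torsion subgroup of $C'$ and let $\Omega$ be its support. Then $i\in\Omega$. The elements $b\in\F_p^\Omega$ with $bD\subset D$ form a subring, so they are the functions constant on the parts of a partition of $\Omega$. The part $J$ containing $i$ is connected, and $D_J$ is the projection of $D$ to $\F_p^J$. Since $C_i=1$, we have $|J|\geq2$.

By Proposition~\ref{proposition:3.3}, $\dim D_J=1$ and $\rho$ is surjective. For $j\in J$, the characters $\chi_j$ and $\chi_i$ of $C'$ are then nonzero and proportional on $D$. So $\chi_j=\chi_i^{a}\psi^p$ for some $a$ prime to $p$ and some character $\psi$. It follows that
\[
\chi_j^{p^{v-1}}=\chi_i^{ap^{v-1}}\neq1.
\]
Hence $p^v$ divides $n_j$, and $\chi_j^{n_j/p}$ is a power of $\chi_i^{p^{v-1}}$. The image of $\rho$ therefore has order at most $p$, which contradicts $|J|\geq2$.
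\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:1.2}]
If $G$ is standard at every prime, then each primary part of its fundamental group splits along the simple factors. So $G$ is a direct product of simple groups. The prime $2$ leaves only $Sp_{2n}$, $SO_{2n+1}$ and groups $SL_n/\mu_m$. The first two are standard at every prime. The last is standard at $p$ if and only if $p\nmid m$ or $p^2\nmid n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:1.3}]
We have shown that $G$ does not satisfy (P). So for infinitely many $d$, there is $u\in H^{2d}(BG;\Z)$ whose image in $S$ is not in $\cM^d(G)$. For large $m$, no sum of $u$ and a torsion class lifts to $MU^{2d}(B_m)\otimes\Z_p$.

By Ekedahl's theorem \cite{ekedahl}, there is a torsor under $G\times\mathbb{G}_m$ over a smooth projective variety $X$ whose classifying map is an isomorphism on integral cohomology in degrees at most $m+2$. The map $B_m\to BG\times B\mathbb{G}_m$ then lifts stably to $X$. Hence no sum of $u|_X$ and a torsion class lifts to $MU^{2d}(X)\otimes\Z_p$, and by \cite{totaro-1997} no such sum is algebraic. A nonzero multiple of $u|_X$ is a polynomial in Chern classes of algebraic vector bundles.

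Finally, spread out $X$ and these bundles to a smooth projective family over a finitely generated subring of $\mathbb{C}$ containing $1/p$. Its closed points have finite residue fields, of all but finitely many characteristics. By smooth and proper base change, the $p$-adic cohomology and \'etale cobordism of a geometric closed fiber agree with those of $X$. The class $u|_X$ becomes a Tate class, since a nonzero multiple of it is algebraic. By Quick's theorem \cite{quick}, the cycle map of the fiber factors through \'etale cobordism. So this class is not algebraic modulo torsion.
\end{proof}

\end{document}
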